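\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{The sharp threshold for neighborliness of polytopes
sampled from a log-concave distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the neighborliness of the convex hull, and of the symmetric
convex hull, of $N$ independent points drawn from an arbitrary log-concave
distribution on $\R^n$, for example from a convex body. If $N/n\to\infty$
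and $\log N=o(n)$, then with overwhelming probability both are equal to
$(1+o(1))\,n/(2e\log(N/n))$. This is also the largest $m$ for which $\ell_1$
minimization recovers all $m$-sparse vectors from the matrix having these
points as columns. The result improves the lower bound $cn/\log^2(CN/n)$ of
Adamczak, Litvak, Pajor and Tomczak-Jaegermann, and shows that the Gaussian
lower bound of Donoho and Tanner is sharp and universal. The proof rests on
a local large deviation estimate for sums of log-concave vectors which is
uniform in the dimension. We also show that the square of the logarithm
cannot be removed for general sub-exponential columns.
\end{abstract}

\section{Introduction}

Given points $X_1,\dots,X_N\in\R^n$ with $N>n$, write $A$ for the matrix
having them as columns, $K^+(A)$ for their convex hull, and $K(A)$ for the
convex hull of the points $\pm X_i$. The \emph{neighborliness} $\nu^+(A)$ is
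the largest $m$ such that any $m$ or fewer of the $X_i$ form the vertex set
of a proper face of $K^+(A)$. The \emph{central neighborliness} $\nu(A)$ is
defined in the same way for $K(A)$ and the $2N$ points $\pm X_i$, admitting
only sets without antipodal pairs. (Either number is $0$ if the points in
question are not distinct.) Thus $\nu(A)\le\nu^+(A)$. Throughout the paper
\[
L=\log(N/n).
\]

The parameter $\nu(A)$ governs sparse recovery. By Donoho \cite{D} and
\cite[Theorem 4.5]{FR}, the following are equivalent for $m\ge1$:
\begin{itemize}
\item[\em i)] $\nu(A)\ge m$;
\item[\em ii)] each $z\in\R^N$ with at most $m$ non-zero coordinates (an
\emph{$m$-sparse} vector) is the only minimizer of $\|t\|_1$ subject to
$At=Az$;
\item[\em iii)] $\sum_{i\in S}|v_i|<\sum_{i\notin S}|v_i|$ for all
$v\in\ker A\setminus\{0\}$ and all $|S|\le m$.
\end{itemize}

Linial and Novik \cite{LN} showed that the largest possible order of
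$\nu(A)$ is $n/\log(eN/n)$. For Gaussian points, Donoho and Tanner \cite{DT}
proved that $\nu(A)\ge(1-o(1))\,n/(2eL)$ with high probability when
$L\to\infty$ and $L=o(n)$. They identified this \emph{strong threshold}
through the expected number of missing faces, which does not by itself show
that a face is likely to be missing above it.

Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} considered
independent columns whose coordinates may be dependent. Their main theorem
on neighborliness assumes that linear forms are uniformly $\psi_r$ for some
$1\le r\le2$, meaning that their $q$-th moments are $O(q^{1/r})$, and that
the $|X_i|$ concentrate around $\sqrt n$. It gives, with high probability,
\begin{equation}\label{old}
\nu(A)\ge \big\lfloor cn/\log^{2/r}(CN/n)\big\rfloor .
\end{equation}
Their principal application, with $r=1$, is to isotropic log-concave vectors
and in particular to points in a convex body. With the thin-shell estimate
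of \cite{GM} it holds for $N\le\exp(c\sqrt n)$. The proof goes through the
restricted isometry property, for which the square of the logarithm is
necessary. The order $n/\log(eN/n)$ was later obtained for matrices with
independent entries or rows under weak moment assumptions \cite{F,LM,DLR}.
For independent entries, the \emph{weak} threshold, which concerns most
faces instead of all of them, is known to be universal \cite{BLM}. These
results do not apply to points in a general convex body, and there, to our
knowledge, (\ref{old}) has remained the best estimate.

Our main result, Theorem \ref{main}, states that for independent points
with any common log-concave distribution,
\[
(1-\eps)\frac{n}{2e\log(N/n)}\le\nu(A)\le\nu^+(A)\le
(1+\eps)\frac{n}{2e\log(N/n)}
\]
with probability at least $1-e^{-cn}$, whenever $Cn\le N\le e^{cn}$. Here
$C,c>0$ depend only on $\eps$. We do not know an earlier proof of the upper
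bound even for Gaussian points. Three further statements complete the
picture.
\begin{itemize}
\item The optimal order $n/\log(eN/n)$ is attained for every $N>n$.
\item The lower bound holds for independent isotropic log-concave points
with different distributions if $L\le c\sqrt n$. This range is optimal up
to the constant.
\item Under the general hypotheses of \cite{ALPT}, the order in (\ref{old})
is optimal for every $r\in[1,2]$. So an additional assumption, such as
log-concavity, is needed for any improvement.
\end{itemize}

We do not use restricted isometries. A face is missing when a sparse
combination of the points falls into the hull of the other points, and we
compare the volume of that hull with the density of the combination. The
main new ingredient is an estimate for the density of the average of $k$
independent copies of an isotropic log-concave vector. It is comparable to
\[
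(k/2\pi)^{n/2}\exp(-k\Lambda^*(y)),
\]
where $\Lambda^*$ is the Cram\'er transform, as soon as $k$ exceeds a
constant independent of $n$. We rely on the solutions of the slicing problem
\cite{KL} and of the Kannan--Lov\'asz--Simonovits (KLS) conjecture; the
latter is contained in the recent preprints \cite{BKL,BK}.
Section \ref{prelim} collects the tools. Section \ref{volume} states the
density estimate (Theorem \ref{tech}) and deduces a bound for the volume of
$K(A)$. Section \ref{faces} establishes the threshold. Section
\ref{technical} proves Theorem \ref{tech} and ends with the examples showing
optimality.

\section{Notation and preliminaries}\label{prelim}

We write $|\cdot|$ for the Euclidean norm and for cardinality, $B_p^n$ for
the unit ball of $\ell_p^n$, and $G$ for a standard Gaussian vector, with
law $\gamma$. The support function of a set $K\subset\R^n$ is $h_K$, and its
volume radius is $\vrad K=(\vol K/\vol B_2^n)^{1/n}$. By Stirling's formula,
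\begin{equation}\label{stirling}
cn^{-1/2}(2\pi e)^{n/2}\le\vol(\sqrt n B_2^n)\le(2\pi e)^{n/2}.
\end{equation}
Alexandrov's inequality (see \cite{BGVV}) says that for a convex body $K$
and $1\le d\le n$,
\begin{equation}\label{alex}
(\vrad K)^d\le\int(\vrad P_EK)^d\,dE,
\end{equation}
where $P_E$ is the orthogonal projection onto a uniformly distributed
$d$-dimensional subspace $E$. The case $d=1$ is Urysohn's inequality,
$\vrad K\le\E h_K(G)/\E|G|$.

A random vector is \emph{log-concave} if it has a log-concave density. We
always take the version of the density that is continuous on the interior of
the support and zero elsewhere. The vector is \emph{isotropic} if it is
centered with identity covariance. Projections and independent sums of
log-concave vectors are log-concave.

Part (a) of the next lemma is the slicing theorem of Klartag and Lehec
\cite{KL}, which builds on work of Guan. Part (b) is the KLS conjecture,
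proved in \cite[Theorem 1.1]{BKL} using a criterion of Song and Zhang; see
also \cite{BK}.

\begin{lemma}\label{kls}
There is a universal $C_0$ such that every isotropic log-concave vector
$X\in\R^n$ has {\rm (a)} density at most $C_0^n$, and {\rm (b)}
${\rm Var}\,\phi(X)\le C_0\E|\nabla\phi(X)|^2$ for all locally Lipschitz
$\phi$.
\end{lemma}

By the Gromov--Milman theorem and Borell's lemma (see \cite{BGVV}), such a
vector satisfies, for $t>0$ and $|u|=1$,
\begin{equation}\label{tails}
\PP(|X|\ge\sqrt n+t)\le Ce^{-c_1t},\qquad \E e^{c_1\la X,u\ra}\le2,
\end{equation}
with universal $C,c_1>0$.

\medskip
If $Y$ has density $f$, its entropy is $H(Y)=H_1(Y)=-\int f\log f$. Its
R\'enyi entropies are $H_p(Y)=-p'\log\|f\|_p$ for $1<p\le\infty$, where
$1/p+1/p'=1$. They are non-increasing in $p$, do not decrease when an
independent vector is added, and change by $\log|\det T|$ under a linear map
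$T$. We have
\[
H_p(G)=\frac n2\Big(\log2\pi+\frac{\log p}{p-1}\Big),
\]
and Gaussian vectors maximize $H$ for given covariance, or for given
$\E|Y|^2$. The relative entropy of the law of $Y'$ with respect to that of
$Y$ is denoted $D(Y'\|Y)$. It does not increase when the same Markov kernel
is applied to both laws. For isotropic $Y$ we have $D(Y\|G)=H(G)-H(Y)$.

\begin{lemma}\label{entropy}
{\rm (a)} If $X,Y$ are independent, isotropic and log-concave and $0<s<1$,
then, with a universal $c_2\in(0,1)$,
\begin{align*}
D(\sqrt sX+\sqrt{1-s}\,Y\|G)\le{}& sD(X\|G)+(1-s)D(Y\|G)\\
&-c_2s(1-s)\big(D(X\|G)+D(Y\|G)\big).
\end{align*}
{\rm (b)} Let $Y_j$ be finitely many independent log-concave vectors, let
$s_j>0$ with $\sum s_j=1$, let $1<p<\infty$, and put $p_j'=p'/s_j$. Then
\[
H_p\Big(\sum\sqrt{s_j}\,Y_j\Big)-H_p(G)\ge
\sum s_j\big(H_{p_j}(Y_j)-H_{p_j}(G)\big).
\]
{\rm (c)} If $Y$ is log-concave and $p>1$, then $H_p(Y)\ge H(Y)-(p-1)n/2$.

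\noindent{\rm (d)} Any $Y$ can be coupled with $G$ so that
$\E|Y-G|^2\le2D(Y\|G)$.
\end{lemma}

Part (a) is \cite[Theorem 3]{EM}, which extends the entropy jump of Ball and
Nguyen \cite{BN}, combined with Lemma \ref{kls}(b). Part (b) is the
logarithm of the sharp Young inequality \cite{Be,BL}. For (c), the function
$p\mapsto\log(p^n\int f^p)$ is concave \cite{FMW}, and comparison with its
tangent at $1$ gives $H_p\ge H-n+n\log p/(p-1)$. Part (d) is Talagrand's
inequality \cite{T}.

\medskip
For a log-concave vector $X$ put
\[
\Lambda(\xi)=\log\E e^{\la X,\xi\ra},\qquad
\Lambda^*(y)=\sup_\xi\big(\la y,\xi\ra-\Lambda(\xi)\big).
\]
Both functions are convex, and both are non-negative if $X$ is centered. The
set $\{\Lambda<\infty\}$ is open, and $\nabla\Lambda$ maps it onto the
interior of the support of $X$ \cite[Theorem 9.2]{Ba}. Outside this interior
$\Lambda^*=\infty$.

The \emph{depth} $q(y)$ is the infimum of the probabilities that $X$ gives
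to closed half-spaces containing $y$. Part (a) below is essentially due to
Brazitikos and Chasapis \cite{BC}, and (b) is an argument of Dyer, F\"uredi
and McDiarmid \cite{DFM}.

\begin{lemma}\label{depth}
Let $0<\delta<1$ and $y\in\R^n$.

\noindent{\rm (a)} If $X$ is log-concave, then
$(1-\delta)\log(1/q(y))\le\Lambda^*(y)+\log(1/\delta)$.

\noindent{\rm (b)} Let $X$ have any density, and let $N/2\le N'\le N$. If
$L\ge C(\delta)$ and $q(y)\ge e^{-(1-\delta)L}$, then $y$ is interior to the
convex hull of $N'$ independent copies of $X$ with probability at least
$1-e^{-n}$.
\end{lemma}

\begin{proof}
(a) Fix a unit vector $u$, and let $Z=\la X-y,u\ra$ and
$\Phi(t)=\PP(Z\ge t)$. If $\Phi(0)=0$, then $\Lambda^*(y)=\infty$. Otherwise
log-concavity of $\Phi$ gives $a\ge0$ with $\Phi(t)\le\Phi(0)e^{-at}$ for
all $t$. Since $\Phi(Z)$ is uniform on $[0,1]$,
\[
e^{-\Lambda^*(y)}\le\E e^{(1-\delta)aZ}\le
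\E\big(\Phi(0)/\Phi(Z)\big)^{1-\delta}=\Phi(0)^{1-\delta}/\delta .
\]
Take the infimum over $u$.

(b) If $y$ is not interior, then almost surely some $n$ of the points span
the boundary of a closed half-space containing $y$ and none of the other
points. This has probability at most
\[
2\binom{N'}n(1-q(y))^{N'-n}\le2\exp\big(n(L+1)-ne^{\delta L}/4\big)
\le e^{-n}.\qedhere
\]
\end{proof}

The letters $C,c$ denote positive constants that may change from line to
line. In Sections \ref{volume} and \ref{faces}, each proof first fixes some
small parameters and then assumes that $L$ and $n/L$ are large in terms of
them. The symbol $o(1)$ refers to $\min(L,n/L)\to\infty$ and is uniform over
all distributions considered.

\section{Volume of random polytopes}\label{volume}

We first state the main technical result, on sums of log-concave vectors,
and then use it to bound the volume of $K(A)$.

\subsection{Sums of log-concave vectors}

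For $0<\lambda\le1$ let
\[
I(\lambda)=\tfrac12(\lambda-1-\log\lambda).
\]
This is the exponential rate of the event $|G|^2\le\lambda n$. The constant
in our main theorem comes from the equation $I(\lambda)=\lambda/2$, whose
solution is $\lambda=1/e$. We put $I_0=I(1/e)=1/(2e)$.

\begin{thm}\label{tech}
For every $\eps\in(0,1)$ there is $k_0$, depending only on $\eps$, with the
following property. Let $k\ge k_0$ and let $X_1,\dots,X_k\in\R^n$ be
independent isotropic log-concave vectors.

\noindent{\rm (i)} If $z\in\R^k$, $\|z\|_1\ge1$, $0<\lambda\le1$, and $B$ is
a Borel set with $\vol B\le(2\pi e\lambda/k)^{n/2}$, then
\[
\PP\Big(\sum z_iX_i\in B\Big)\le e^{(\eps-I(\lambda))n}.
\]
{\rm (ii)} If the $X_i$ are identically distributed, then the density $f_k$
of their average satisfies, for all $y\in\R^n$,
\[
e^{-\eps n-k\Lambda^*((1+\eps)y)}\le\Big(\frac{2\pi}k\Big)^{n/2}f_k(y)
\le e^{\eps n-(1-\eps)k\Lambda^*(y)}.
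\]
{\rm (iii)} If the $X_i$ are identically distributed and $n\ge k_0$, then
\[
\PP\Big(\Big|\sum X_i\Big|^2\le nk/e\Big)\ge e^{-(I_0+\eps)n}.
\]
\end{thm}

The proof is given in Section \ref{technical}.

\begin{cor}\label{cramer}
For every $\delta>0$ there is $c>0$ such that, for every isotropic
log-concave vector in $\R^n$ and $1\le t\le cn$,
\[
\vrad\{\Lambda^*\le t\}\le(1+\delta)\sqrt{2t}.
\]
\end{cor}

\begin{proof}
Take $k=\lceil n/(2t)\rceil$ and integrate the lower bound in Theorem
\ref{tech}(ii) over $(1+\eps)^{-1}\{\Lambda^*\le t\}$. This gives
\[
\vol\{\Lambda^*\le t\}\le(1+\eps)^ne^{\eps n+t}(4\pi et/n)^{n/2}.
\]
Choose $\eps$ and then $c$ small, and use (\ref{stirling}).
\end{proof}

\subsection{Estimating the volume}

\begin{lemma}\label{grid}
Fix $0<a<1$ and let $m=(a+o(1))n/L$. There is a set $\mathcal G_m$ of at
most $e^{(a+o(1))n}$ $m$-sparse vectors with the following property. If the
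columns of $A$ are independent, isotropic and log-concave, then with
probability at least $1-e^{-n}$ every $m$-sparse $z\in B_1^N$ admits
$z'\in\mathcal G_m$ with
\[
\supp z'=\supp z,\qquad\|z'\|_1\ge\|z\|_1,\qquad|A(z-z')|\le1 .
\]
\end{lemma}

\begin{proof}
There are at most $(2eN/m)^m\le e^n$ signed sums $S$ of $m$ distinct
columns. By (\ref{tails}), each satisfies
$\PP(\la S,u\ra\ge t)\le2^me^{-c_1t}$ for $|u|=1$. Take a union bound over
these sums and a $1/2$-net of the sphere with $5^n$ points. With probability
at least $1-e^{-n}$, all the sums have norm at most $C_1n$, where $C_1$ is a
universal positive integer. By convexity, $|Aw|\le C_1n\|w\|_\infty$ then
holds for all $m$-sparse $w$.

Let $\mathcal G_m$ consist of the $m$-sparse points of
$(C_1n)^{-1}\mathbb Z^N\cap2B_1^N$, and obtain $z'$ by rounding the
coordinates of $z$ away from zero. The required properties hold, and
\[
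|\mathcal G_m|\le2^m\binom Nm\binom{2C_1n+m}m\le(CNn/m^2)^m
=e^{(1+o(1))mL}.\qedhere
\]
\end{proof}

Bounds for the volume radius of $K(A)$ up to a constant factor go back to
\cite{DGT}. We need the constant itself. The use of (\ref{alex}) in the
proof follows an idea of Paouris \cite{P}.

\begin{thm}\label{vol}
For every $\eps>0$ there are $C,c>0$ with the following property. Let
$X_1,\dots,X_N$ be independent isotropic log-concave vectors. Assume either
{\rm (a)} $C\le L\le c\sqrt n$, or {\rm (b)} the $X_i$ are identically
distributed and $C\le L\le cn$. Then, with probability at least $1-e^{-cn}$,
\[
\vrad\big(K(A)+B_2^n\big)\le(1+\eps)\sqrt{2L}.
\]
\end{thm}

\begin{proof}
Fix a small $\delta>0$; the constants in $O(\delta)$ are universal. Put
\[
k=\lceil\delta n/L\rceil,\qquad t=(1+\delta)L,
\]
so that $\log(2eN/k)\le t$. Let $A'$ be obtained from $A$ by replacing at
most $k$ columns, specified below, by zero, and let
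$F=A'(B_1^N\cap k^{-1}B_\infty^N)$. Then $h_F(u)$ is the average of the $k$
largest numbers $|\la X_i',u\ra|$, where $X_i'$ are the columns of $A'$.

For $w\in B_1^N$, let $z$ be its restriction to the replaced columns and to
its $k$ largest coordinates in absolute value. Then $Aw\in Az+F$. On the
event of Lemma \ref{grid} for $m=2k$, the set $K(A)+B_2^n$ is therefore
covered by $e^{3\delta n}$ translates of $F+2B_2^n$. It suffices to prove
that, with probability at least $1-e^{-cn}$,
\begin{equation}\label{flat}
\vrad(F+2B_2^n)\le(1+O(\delta))\sqrt{2L}.
\end{equation}

\emph{Case (a).} Replace the columns of norm greater than
$(1+\delta)\sqrt n$. For small $c$ we have $k\ge\sqrt n$, and by
(\ref{tails}) the probability that there are more than $k$ such columns is
at most $(CNe^{-c_1\delta\sqrt n})^k\le e^{-c_1\delta n/2}$. For fixed $A'$
and $s>0$, Jensen's inequality gives
\[
\exp\big(s\E h_F(G)\big)\le\frac1k\sum_i\E e^{s|\la X_i',G\ra|}
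\le\exp\big(t+s^2(1+\delta)^2n/2\big).
\]
Thus $\E h_F(G)\le(1+\delta)\sqrt{2tn}$. Urysohn's inequality and
$\E|G|\ge\sqrt{n-1}$ give (\ref{flat}).

\emph{Case (b).} Take $A'=A$. Let $d=\lfloor\delta^4n\rfloor$ and fix a
$d$-dimensional subspace $E$. On $E$ define
\[
\Psi(\xi)=\max\{\Lambda(\xi),\Lambda(-\xi)\}+\delta|\xi|^2/2,\qquad
\|u\|=\inf_{s>0}\frac{t+\Psi(su)}s .
\]
As $\Psi$ is even and convex, $\|\cdot\|$ is a norm, and
$\|u\|\ge\sqrt{2\delta t}\,|u|$. Let $Q\subset E$ be the unit ball of the
dual norm and let $R=\max_{\|u\|\le1}h_F(u)$. For large $L$,
\begin{equation}\label{incl}
P_E(F+2B_2^n)\subset(R+\delta)Q .
\end{equation}

We first bound $R$. Given $\|u\|\le1$, choose $s$ with
$t+\Psi(su)\le(1+\delta)s$; then $s\ge L$. There are at most $e^{kt}$ signed
sums of $k$ columns, so for $x\ge0$,
\[
\PP\big(h_F(u)>1+\delta+x\big)\le e^{kt+k\Psi(su)-ks(1+\delta+x)}
\le e^{-\delta nx}.
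\]
The unit ball of $\|\cdot\|$ has a $\delta$-net with at most
$(3/\delta)^d\le e^{\delta^2n}$ points, and the maximum of $h_F$ on this net
is at least $(1-\delta)R$. Hence
$\PP((1-\delta)R>1+2\delta+x)\le e^{-\delta nx}\le e^{-2dx}$, and
\begin{equation}\label{moment}
\E(R+\delta)^d\le2e^{5\delta d}.
\end{equation}

Next we bound the volume of $Q$. If $y\in Q$, then
$\la y,\xi\ra\le t+\Psi(\xi)$ on $E$. By the minimax theorem there is
$\theta\in[0,1]$ such that
\[
\la y,\xi\ra\le t+\theta\Lambda(\xi)+(1-\theta)\Lambda(-\xi)+\delta|\xi|^2/2
\quad\text{whenever }\Psi(\xi)<\infty .
\]
Put $r=\lceil1/\delta\rceil$ and $j=\lfloor r\theta\rfloor+1$. Since
$\Lambda\ge0$ and $1\le j\le r+1$, for all $\xi\in E$ we get
\[
\la ry,\xi\ra\le rt+j\Lambda(\xi)+(r+2-j)\Lambda(-\xi)+r\delta|\xi|^2/2 .
\]
In other words, the Cram\'er transform of
\[
P_E\big(X_1+\dots+X_j-X_{j+1}-\dots-X_{r+2}+\sqrt{r\delta}\,G\big)
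\]
is at most $rt$ at the point $ry$. This vector is centered and log-concave,
with covariance $v\,{\rm Id}$, where $v=r+2+r\delta\le(1+3\delta)r$. By
Corollary \ref{cramer} in dimension $d$, the body $Q$ is covered by $r+1$
sets of volume radius at most $(1+\delta)\sqrt{2tv/r}$. Thus
$\vrad Q\le(1+O(\delta))\sqrt{2L}$.

These estimates are uniform in $E$. By (\ref{alex}), (\ref{incl}) and
(\ref{moment}),
\[
\E\big(\vrad(F+2B_2^n)\big)^d\le\big((1+O(\delta))\sqrt{2L}\big)^d .
\]
Markov's inequality gives (\ref{flat}) with probability at least
$1-(1+\delta)^{-d}$.
\end{proof}

\section{Faces of random polytopes}\label{faces}

In this section we prove the two sides of the threshold and then specialize
the result.

\subsection{The threshold for neighborliness}

\begin{thm}\label{main}
For every $\eps\in(0,1)$ there are $C,c>0$, depending only on $\eps$, such
that the following holds.

\noindent{\rm (a)} Let $X_1,\dots,X_N\in\R^n$ be independent and identically
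distributed log-concave vectors, and let $C\le L\le cn$. Then, with
probability at least $1-e^{-cn}$,
\[
(1-\eps)\frac n{2eL}\le\nu(A)\le\nu^+(A)\le(1+\eps)\frac n{2eL}.
\]
{\rm (b)} The lower bound holds with the same probability for arbitrary
independent isotropic log-concave vectors, provided that
$C\le L\le c\sqrt n$.
\end{thm}

\subsection{Proof of the lower bound}

The argument is a volumetric one in the spirit of Gluskin \cite{Gl}. Suppose
first that the $X_i$ are isotropic. Fix $0<\rho<1/e$ and put
$m=\lfloor\rho n/(2L)\rfloor$. We show that $\nu(A)\ge m$. Since
$I(\rho)>\rho/2$, we can choose $\lambda\in(\rho,1)$ and $\kappa>0$ with
$I(\lambda)\ge\rho/2+3\kappa$. By Theorem \ref{vol} and (\ref{stirling}),
with probability at least $1-e^{-cn}$,
\begin{equation}\label{small}
\vol\big(K(A)+B_2^n\big)\le V:=(2\pi e\lambda/m)^{n/2}.
\end{equation}

Write $K_z=\conv\{\pm X_i:i\notin\supp z\}$. If $\nu(A)<m$, then condition
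\emph{iii)} of the Introduction fails, so $Az\in K_z$ for some $m$-sparse
$z$ with $\|z\|_1=1$. If (\ref{small}) and the event of Lemma \ref{grid}
also hold, then some $z'\in\mathcal G_m$ with $\|z'\|_1\ge1$ satisfies
\begin{equation}\label{hit}
Az'\in K_{z'}+B_2^n\quad\text{and}\quad\vol(K_{z'}+B_2^n)\le V .
\end{equation}
For fixed $z'$, the set $K_{z'}$ is independent of $Az'$. By Theorem
\ref{tech}(i) with $k=m$, the probability of (\ref{hit}) is at most
$e^{(\kappa-I(\lambda))n}$. As $|\mathcal G_m|\le e^{(\rho/2+\kappa)n}$, the
union of these events has probability at most $e^{-\kappa n}$. This proves
(b), and the lower bound in (a) for isotropic vectors.

In the general case of (a), an invertible linear map makes the covariance
the identity without changing $\nu(A)$. Let $P$ be the orthogonal projection
onto a hyperplane orthogonal to $\E X_1$. The columns of $PA$ are isotropic
in dimension $n-1$. Since $\ker A\subset\ker PA$, condition \emph{iii)}
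gives $\nu(A)\ge\nu(PA)$. \qed

\subsection{Proof of the upper bound}

We will find about $n/(2eL)$ points whose average is deep enough to lie
inside the hull of the others. As $\nu^+$ is affine invariant, we may assume
that the $X_i$ are copies of an isotropic vector $X$. We need a second
moment estimate; for Gaussian matrices, a related computation appears in
\cite{GZ}.

\begin{lemma}\label{pair}
Let $\eta,\kappa\in(0,1)$, and let $n,k$ be large in terms of $\eta,\kappa$.
From a family of independent copies of $X$ form two sums $S,S'$ of $k$ terms
each, with exactly $\alpha k\ge\eta k$ terms in common. Then
\[
\PP\big(|S|^2\le nk/e,\ |S'|^2\le nk/e\big)\le e^{(\kappa-(2-\alpha)I_0)n}.
\]
\end{lemma}

\begin{proof}
We use Theorem \ref{tech}(i) with $\eps=\kappa/6$. If $(1-\alpha)k<k_0$,
then $1-\alpha\le\kappa$, and it suffices to apply it to $S$ alone.
Otherwise write
\[
S/\sqrt k=\sqrt\alpha\,U+\sqrt{1-\alpha}\,V,\qquad
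S'/\sqrt k=\sqrt\alpha\,U+\sqrt{1-\alpha}\,V',
\]
where $U,V,V'$ are independent normalized sums of at least $k_0$ terms each.
Let $g^*$ be the symmetric decreasing rearrangement of the density of one of
them. For $0<\lambda\le1$, Theorem \ref{tech}(i) and (\ref{stirling}) give
\[
\int_{\sqrt{\lambda n}B_2^n}g^*\le e^{(\eps-I(\lambda))n},\qquad
\gamma(\sqrt{\lambda n}B_2^n)\ge cn^{-1/2}e^{-I(\lambda)n}.
\]
Hence $\int_Bg^*\le e^{2\eps n}\gamma(B)$ for every centered ball $B$; when
the radius exceeds $\sqrt n$, the right side is at least $1$. Consequently
\begin{equation}\label{major}
\int\phi\,g^*\le e^{2\eps n}\int\phi\,d\gamma
\quad\text{for all radial non-increasing }\phi\ge0 .
\end{equation}

Our probability is the integral of a product of three densities and two
indicators of a centered ball, each evaluated at a linear combination of the
variables $u,v,v'\in\R^n$. By the Brascamp--Lieb--Luttinger inequality
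\cite{BLL}, it does not decrease when the densities are rearranged. Radial
non-increasing functions are closed under products and convolutions, so
(\ref{major}) allows us to replace the three rearranged densities by the
Gaussian density, one at a time. The probability is thus at most
$e^{6\eps n}$ times its value for Gaussian $U,V,V'$.

By Chernoff's bound for $|S|^2+|S'|^2$, the Gaussian value is at most
\[
e^{\beta n/e}\big((1+\beta)^2-\alpha^2\beta^2\big)^{-n/2}
\quad\text{for every }\beta>0 .
\]
Take $s=2-\alpha\in[1,2]$, $b=e-1$ and $\beta=sb/2$. Since
$s(1+\alpha)\ge2$,
\[
(1+\beta)^2-\alpha^2\beta^2\ge1+sb+\tfrac12s(s-1)b^2\ge(1+b)^s=e^s .
\]
So the Gaussian value is at most $e^{-sI_0n}$.
\end{proof}

Fix $1/e<\rho<1$ and put $k=\lfloor\rho n/(2L)\rfloor$. We show that
$\nu^+(A)<k$. Choose $\eta\in(0,1/4)$ such that
\begin{equation}\label{eta}
I_0+2\eta\le(1-4\eta)\rho/2,
\end{equation}
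and put $\kappa=\eta^2/3$. Write $\bar x_J=|J|^{-1}\sum_{i\in J}x_i$. Let
$\mathcal E$ be the set of $k$-tuples $(x_1,\dots,x_k)$ of vectors for which
\[
\Big|\sum x_i\Big|^2\le nk/e\quad\text{and}\quad
|J|\,\Lambda^*(\bar x_J)\le(I_0+2\eta)n\ \text{ whenever }|J|\ge(1-\eta)k .
\]
We claim that
\begin{equation}\label{first}
p:=\PP\big((X_1,\dots,X_k)\in\mathcal E\big)\ge\tfrac12e^{-(I_0+\kappa)n}.
\end{equation}
Fix $J$ with $|J|=l\ge(1-\eta)k$ and condition on $(X_i)_{i\notin J}$. The
first condition confines $\bar X_J$ to a ball of volume at most
$(2\pi k/l^2)^{n/2}$. By the upper bound in Theorem \ref{tech}(ii), the
probability that the first condition holds while the second fails for $J$ is
at most
\[
(k/l)^{n/2}e^{\kappa n-(1-\kappa)(I_0+2\eta)n}\le e^{(2\kappa-\eta-I_0)n}.
\]
There are at most $2^k=e^{o(n)}$ sets $J$, and $3\kappa<\eta$. So
(\ref{first}) follows from Theorem \ref{tech}(iii).

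The errors of order $e^{\kappa n}$ prevent a direct use of the second moment
method. Instead we plant one element of $\mathcal E$ and find another that
overlaps it little. This device is taken from the proof of the spread lemma
by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

Let $M=\lfloor N/(2k)\rfloor+1$. Then $M\ge e^L$, so by (\ref{eta}),
\begin{equation}\label{M}
k\log M\ge(I_0+2\eta)n .
\end{equation}
Form an array $(W_{ij})_{i\le k,\,j\le M}$ of independent copies of $X$. Its
entries with $j\ge2$ are distinct members of
$X_1,\dots,X_{\lfloor N/2\rfloor}$, and its entries with $j=1$ are auxiliary
vectors. Let $Z$ count the $\sigma\in\{1,\dots,M\}^k$ with
$(W_{i,\sigma(i)})_i\in\mathcal E$, so that $\E Z=M^kp$. Let $Z'$ count
those among them that take the value $1$ more than $\eta k$ times. Denote by
$\PP'$ and $\E'$ probability and expectation conditioned on
$(W_{i1})_i\in\mathcal E$.

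Permutations within the rows preserve $Z$ and the law of the array. Hence,
for $u>0$,
\begin{equation}\label{bias}
\PP'(Z\le u)=\frac{\E\,Z\mathbf 1_{\{Z\le u\}}}{\E Z}\le\frac u{\E Z}.
\end{equation}
By Lemma \ref{pair}, (\ref{first}) and (\ref{M}),
\[
\frac{\E'Z'}{\E Z}\le\sum_{l>\eta k}\binom kl
\frac{e^{(\kappa-(2-l/k)I_0)n}}{M^lp^2}
\le4\cdot2^ke^{(3\kappa-2\eta^2)n}\le e^{-2\kappa n}.
\]
Take $u=e^{-\kappa n}\E Z$. By (\ref{bias}) and Markov's inequality,
$Z>u>Z'$ with $\PP'$-probability at least $1-2e^{-\kappa n}$. In that case
some $k$-tuple in $\mathcal E$ uses at most $\eta k$ auxiliary vectors.
Deleting them, we obtain a set $J\subset\{1,\dots,\lfloor N/2\rfloor\}$ with
\begin{equation}\label{deep}
1\le|J|\le k,\qquad
\Lambda^*(\bar X_J)\le\frac{(I_0+2\eta)n}{(1-\eta)k}\le(1-2\eta)L .
\end{equation}
The existence of a set $J$ satisfying (\ref{deep}) does not involve the
auxiliary vectors. It therefore has the same probability under $\PP$ as
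under $\PP'$.

Condition on $X_1,\dots,X_{\lfloor N/2\rfloor}$ and fix such a $J$. Since
$1-2\eta<(1-\eta)^2$, Lemma \ref{depth}(a) with $\delta=\eta$ gives
$q(\bar X_J)\ge e^{-(1-\eta)L}$. Apply Lemma \ref{depth}(b) to the remaining
points. With probability at least $1-e^{-n}$, the point $\bar X_J$ is
interior to $K^+(A)$. Then no proper face contains all $X_i$ with $i\in J$,
and so $\nu^+(A)<k$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Examples}

Theorem \ref{main}(a) applies to uniform points in any convex body, in any
position. It also applies to matrices with independent identically
distributed log-concave entries, such as uniform, exponential or Gaussian
ones. If only the order of magnitude is wanted, the restrictions on $N$
disappear.

\begin{cor}\label{all}
There is a universal $c>0$ with the following property. Let $N>n$ and let
$X_1,\dots,X_N\in\R^n$ be independent log-concave vectors. Assume that they
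are identically distributed, or that they are isotropic and
$N\le e^{c\sqrt n}$. Then, with probability at least $1-e^{-cn}$,
\[
\nu^+(A)\ge\nu(A)\ge\big\lfloor cn/\log(eN/n)\big\rfloor .
\]
\end{cor}

\begin{proof}
Let $C',c'$ be the constants of Theorem \ref{main} for $\eps=1/2$. If $n$ is
bounded or $L>c'n$, the right side is $0$ for small $c$. If $L<C'$, append
independent columns until $C'\le L\le C'+1$; by condition \emph{iii)} this
cannot increase $\nu$. Now apply Theorem \ref{main}.
\end{proof}

\noindent{\bf Remark:} For $N\le e^{c\sqrt n}$, Corollary \ref{all} does not
need the KLS conjecture. Truncate at $C\sqrt n$ in Case (a) of Theorem
\ref{vol} and use the tail bound of \cite{P}. This gives
$\vrad(K(A)+B_2^n)\le C\sqrt L$. By Lemma \ref{kls}(a), the vector $Az'$ in
(\ref{hit}) has density at most $(C_0\sqrt m)^n$. Each term of the union
bound is then at most $(CmL/n)^{n/2}$, which suffices for $m\le cn/L$.

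\section{The main technical result}\label{technical}

We prove Theorem \ref{tech} after three lemmas. The first bounds the R\'enyi
entropies of a sum from below. The second constructs a law under which the
sum is unusually short. The third compares covariance determinants.

\subsection{Three lemmas on entropy}

For $p=1$, equal weights and identical distributions, Maitre \cite{M} has
proved the next lemma with the optimal rate.

\begin{lemma}\label{renyi}
For every $\eps>0$ there is $\delta>0$ such that, if $X_i\in\R^n$ are
independent isotropic log-concave vectors, $|a|=1$ and
$\|a\|_\infty\le\delta$, then
\[
H_p\Big(\sum a_iX_i\Big)\ge H_p(G)-\eps n\qquad(1\le p\le\infty).
\]
\end{lemma}

\begin{proof}
Let $d(\delta)$ be the supremum of $D(\sum a_iX_i\|G)/n$ over all such sums
in all dimensions. By Lemma \ref{kls}(a), $d(1)<\infty$. Call
$\sum_{i\in J}a_i^2$ the mass of a set $J$ of indices. If $\delta\le1/2$,
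the indices can be split into two groups with masses in $[1/4,3/4]$. The two
normalized sums have coefficients at most $2\delta$ in absolute value, so
Lemma \ref{entropy}(a) gives $d(\delta)\le(1-c_2/4)d(2\delta)$. Thus
$d(\delta)\to0$ as $\delta\to0$, which settles $p=1$.

Let $1<p<\infty$ and $\delta^2\le\theta\le1/6$. Split the indices into
groups with masses $s_j\in[\theta,3\theta]$, and let $Y_j$ be the normalized
sums over the groups. The exponents in Lemma \ref{entropy}(b) satisfy
$p_j'\ge1/(3\theta)$, and hence $p_j-1\le6\theta$. By Lemma
\ref{entropy}(c) and $H_{p_j}(G)\le H(G)$,
\[
H_{p_j}(Y_j)-H_{p_j}(G)\ge-\big(d(\delta/\sqrt\theta)+3\theta\big)n .
\]
Choose $\theta$ and then $\delta$ small, and apply Lemma \ref{entropy}(b).
The bound is uniform in $p$, so it extends to $p=\infty$.
\end{proof}

\begin{lemma}\label{plant}
Let $\lambda,\theta\in(0,1)$ and $k\ge k_1(\lambda,\theta)$. Let
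$Y=k^{-1/2}\sum_{i\le k}X_i$, where the $X_i$ are independent copies of an
isotropic log-concave vector in $\R^n$. There are a centered vector
$\widetilde Y$ and a standard Gaussian vector $G$, on a common probability
space, such that
\[
D(\widetilde Y\|Y)\le(I(\lambda)+\theta)n,\qquad
\E|\widetilde Y-\sqrt\lambda\,G|^2\le\theta n .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $T\times T$ symmetric matrix with eigenvalue $\lambda$
on $(1,\dots,1)$ and eigenvalue $1+(1-\lambda)/(T-1)$ on the orthogonal
complement. Its diagonal entries equal $1$, and
$-\frac12\log\det\Gamma\to I(\lambda)$ as $T\to\infty$. Fix $T$ with
$-\frac12\log\det\Gamma\le I(\lambda)+\theta$.

Let $(G_1,\dots,G_T)$ be centered Gaussian with covariance
$\Gamma\otimes{\rm Id}$. Each $G_j$ is standard, and
$T^{-1/2}\sum G_j=\sqrt\lambda\,G$ with $G$ standard. The relative entropy
of $(G_j)$ with respect to independent standard vectors is
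$-\frac n2\log\det\Gamma$.

Put $b=\lfloor k/T\rfloor$. By Lemmas \ref{renyi} and \ref{entropy}(d), a
standard Gaussian vector can be coupled with $b^{-1/2}\sum_{i\le b}X_i$ at
$L_2$ distance at most $\omega_b\sqrt n$, where $\omega_b\to0$ is a
universal sequence. Apply the Markov kernel of this coupling to each $G_j$,
with independent randomness, and call the results $Y_j$. Let $S$ be an
independent sum of $k-bT$ copies of $X_1$, and put
\[
\widetilde Y=\sqrt{b/k}\,\sum_{j\le T}Y_j+S/\sqrt k .
\]
Each $Y_j$ has the law of a normalized sum, so $\widetilde Y$ is centered.
Applied to independent $G_j$, the same procedure would produce the law of
$Y$. This proves the bound on relative entropy. Finally,
\[
\Big(\frac1n\E|\widetilde Y-\sqrt\lambda\,G|^2\Big)^{1/2}\le
\sqrt T\,\omega_b+\big(1-\sqrt{bT/k}\big)+\sqrt{T/k},
\]
which tends to $0$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{det}
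For every $\theta>0$ there is $C_\theta$ such that any two log-concave
vectors $X,X'\in\R^n$, with covariances $\Sigma,\Sigma'$, satisfy
\[
\tfrac12\log\det\Sigma-\tfrac12\log\det\Sigma'\le
\theta n+C_\theta D(X'\|X).
\]
\end{lemma}

\begin{proof}
We may assume $D(X'\|X)<\infty$. Choose $p>1$ with
$H_p(G)\ge H(G)-\theta n/2$. Let $Y,Y'$ be the sums of $b$ independent
copies of $X,X'$ respectively, divided by $\sqrt b$, and let $f,g$ be their
densities. For $b=b(\theta)$, Lemma \ref{renyi} and an affine change of
variables give the first of the inequalities
\[
H_p(Y)\ge H(G)+\tfrac12\log\det\Sigma-\theta n,\qquad
H(Y')\le H(G)+\tfrac12\log\det\Sigma' ,
\]
and the second is the maximality of Gaussian entropy. By Jensen's
inequality,
\[
\log\int f^p\ge\int g\log(f^p/g)=-pD(Y'\|Y)-(p-1)H(Y').
\]
Thus $H_p(Y)\le H(Y')+p'D(Y'\|Y)\le H(Y')+p'bD(X'\|X)$. Take
$C_\theta=p'b$.
\end{proof}

\subsection{Proof of Theorem \ref{tech}}

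\emph{Part (i).} Let $S=\sum z_iX_i$. We claim that for large $k$,
\begin{equation}\label{weighted}
H_p(S)\ge H_p(G/\sqrt k)-\eps n\qquad(1<p<\infty).
\end{equation}
Put $R=C_0\sqrt{2\pi e}$. If $|z|\ge R/\sqrt k$, then Lemma \ref{kls}(a)
gives $H_p(S)\ge n\log(|z|/C_0)\ge H(G/\sqrt k)$, which suffices.

Otherwise let $\theta=\eps/3$, and obtain $w$ from $z$ by deleting the
coordinates with $|z_i|>R^2/(\theta k)$. Their total $\ell_1$ norm is at
most $\theta k|z|^2/R^2\le\theta$. Hence $|w|\ge(1-\theta)/\sqrt k$ and
\[
\frac{\|w\|_\infty}{|w|}\le\frac{R^2}{\theta(1-\theta)\sqrt k}.
\]
For large $k$, Lemma \ref{renyi} gives
$H_p(S)\ge H_p(\sum w_iX_i)\ge H_p(G)+n\log|w|-\theta n$. This proves
(\ref{weighted}).

The case $\lambda=1$ of (i) is trivial. For $\lambda<1$, use H\"older's
inequality with $p=1/\lambda$:
\begin{align*}
\log\PP(S\in B)&\le(1-\lambda)\big(\log\vol B-H_p(S)\big)\\
&\le\frac n2\big((1-\lambda)(1+\log\lambda)+\lambda\log\lambda\big)+\eps n
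=(\eps-I(\lambda))n .
\end{align*}

\emph{Part (iii).} Choose $\lambda<1/e$ with $I(\lambda)\le I_0+\eps/4$, and
let $Y,\widetilde Y$ be as in Lemma \ref{plant}. Put $B=\sqrt{n/e}\,B_2^n$.
If $\theta\le\eps/8$ is small enough and $n$ is large, then Chebyshev's
inequality gives $\PP(\widetilde Y\in B)\ge1-\eps/4$. Monotonicity of
relative entropy under the map $\mathbf 1_B$ gives
\[
\PP(\widetilde Y\in B)\log\frac1{\PP(Y\in B)}\le D(\widetilde Y\|Y)+\log2
\le(I_0+\eps/2)n ,
\]
and (iii) follows.

\medskip
\emph{Part (ii).} We first show that for $k\ge k_0(\eps)$, the density $f$
of $Y=k^{-1/2}\sum X_i$ satisfies
\begin{equation}\label{center}
e^{-\eps n/2}\le(2\pi)^{n/2}f(0)\le e^{\eps n/2}.
\end{equation}
The upper bound is Lemma \ref{renyi} with $p=\infty$. For the lower bound,
take $\widetilde Y$ from Lemma \ref{plant} with $\lambda=\eps/2$. As
$\log f$ is concave and $\widetilde Y$ is centered,
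\begin{align*}
\log f(0)&\ge\E\log f(\widetilde Y)=-D(\widetilde Y\|Y)-H(\widetilde Y)\\
&\ge-(I(\lambda)+\theta)n
-\frac n2\log\big(2\pi e(\sqrt\lambda+\sqrt\theta)^2\big).
\end{align*}
As $\theta\to0$, the coefficient of $n$ tends to
$-\frac12(\log2\pi+\lambda)$. A small $\theta=\theta(\eps)$ therefore gives
(\ref{center}).

We pass to a general point by Cram\'er's exponential tilting. Determinants
of tilted covariances were introduced into convex geometry by Klartag
\cite{K}; see also \cite{GP}. If $y$ is not interior to the support of
$X=X_1$, all three terms in (ii) vanish. Otherwise choose $\xi$ with
$\nabla\Lambda(\xi)=y$, and let $X^\xi$ have density
$e^{\la x,\xi\ra-\Lambda(\xi)}$ with respect to the law of $X$. Then $X^\xi$
is log-concave with mean $y$, and
\[
D(X^\xi\|X)=\la y,\xi\ra-\Lambda(\xi)=\Lambda^*(y),\qquad
D(X\|X^\xi)=\Lambda(\xi).
\]
Let $\Sigma$ be the covariance of $X^\xi$. The average of $k$ independent
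copies of $X^\xi$ has density $e^{k\Lambda^*(y)}f_k(y)$ at $y$. Applying
(\ref{center}) to the isotropic image of $X^\xi$, we get
\[
\Big|\log\big((2\pi/k)^{n/2}f_k(y)\big)+k\Lambda^*(y)
+\tfrac12\log\det\Sigma\Big|\le\eps n/2 .
\]
Now use Lemma \ref{det} in both directions, with $\theta=\eps/2$. For
$k\ge C_\theta/\eps$ it yields
\[
-\eps n/2-\eps k\Lambda^*(y)\le\tfrac12\log\det\Sigma
\le\eps n/2+\eps k\Lambda(\xi).
\]
The upper bound in (ii) follows at once. The lower bound follows because
\[
\Lambda^*((1+\eps)y)\ge(1+\eps)\la y,\xi\ra-\Lambda(\xi)
\ge\Lambda^*(y)+\eps\Lambda(\xi).
\]
This completes the proof. \qed

\subsection{Optimality of the assumptions}

The first example shows that log-concavity cannot be replaced by the
hypotheses of \cite{ALPT}. Under those hypotheses, (\ref{old}) is optimal
for neighborliness itself, and not only for restricted isometries.

\begin{prop}
Let $1\le r\le2$ and $C\le L\le n^{r/2}$. There is an isotropic vector $X$
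with $|X|=\sqrt n$ and $(\E|\la X,u\ra|^q)^{1/q}\le4q^{1/r}$ for all $q\ge1$
and $|u|=1$, such that $N$ independent copies of $X$ satisfy
$\nu(A)\le Cn/L^{2/r}$ with probability at least $1-e^{-n}$. Here $C$ is
universal.
\end{prop}

\begin{proof}
Put $\omega=e^{-L/2}$ and $d=\lfloor n/(2L^{2/r-1})\rfloor$, so that
$n/d\le4L^{2/r-1}$. Define $a,b>0$ by
\[
a^2=\frac{1-\omega n/d}{1-\omega},\qquad b^2=\frac1{1-\omega}.
\]
With independent random signs $\eps_i$, let
\[
X=\begin{cases}
\sqrt{n/d}\,(\eps_1,\dots,\eps_d,0,\dots,0)&\text{with probability }\omega,\\
(a\eps_1,\dots,a\eps_d,b\eps_{d+1},\dots,b\eps_n)&\text{otherwise.}
\end{cases}
\]
Then $X$ is isotropic and $|X|^2=n$. By Khinchine's inequality,
\[
(\E|\la X,u\ra|^q)^{1/q}\le2q^{1/r}e^{-L/(2q)}(L/q)^{1/r-1/2}+\sqrt{2q}
\le4q^{1/r}.
\]
By Chernoff's bound, with probability at least $1-e^{-n}$ there are
$N'\ge ne^{L/2}/2$ columns of the first kind. They form a $d\times N'$
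matrix which recovers all $\nu(A)$-sparse vectors. By
\cite[Theorem 10.11]{FR}, recovery of all $2s$-sparse vectors by such a
matrix requires $d\log9\ge s\log(N'/(4s))$. Taking
$s=\lfloor\nu(A)/2\rfloor\le n$, if it is positive, we obtain
$\nu(A)\le1+Cd/L\le C'n/L^{2/r}$.
\end{proof}

The second example shows that Theorem \ref{main}(b) fails when $L$ is a
large multiple of $\sqrt n$.

\begin{prop}
Let $n\ge C$ and $\sqrt n\le L\le n$. There are independent isotropic
log-concave vectors $X_1,\dots,X_N$ such that $\nu^+(A)\le Cn^2/L^3$ with
probability at least $1/2$. Here $C$ is universal.
\end{prop}

\begin{proof}
Let $X_i=U_iZ_i$, where the $Z_i$ have independent symmetric exponential
coordinates of variance one, the $U_i$ are uniform random rotations, and all
of these are independent. Then $\PP(|X_i|\ge L/8)\ge e^{-L/4}$. The
direction of $X_i$ is uniform and independent of $|X_i|$. The cap
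$\{\theta\in S^{n-1}:\theta_1\ge8c\sqrt{L/n}\}$ has measure at least
$e^{-L/4}$ for a small universal $c$. So every point of the ball
$cL^{3/2}n^{-1/2}B_2^n$ has depth at least $e^{-L/2}$.

Let $m=\lceil Cn^2/L^3\rceil$. The average of $X_1,\dots,X_m$ has mean
square norm $n/m$, so it lies in this ball with probability at least $3/4$.
Lemma \ref{depth}(b), applied to the other points, gives $\nu^+(A)<m$ with
probability at least $1/2$. By Fubini's theorem the same holds for some
fixed rotations $U_i$, and for these the $X_i$ are isotropic and
log-concave.
\end{proof}

\end{document}
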